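\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\qH}{\mathbb{H}}
\newcommand{\FO}{\mathbb{F}\mathrm{O}}
\newcommand{\FU}{\mathbb{F}\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Op}{\mathrm{O}^+}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mor}{Mor}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

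\title{CCAP for free orthogonal quantum groups\\ from a Poisson formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of De Commer, Freslon and
Yamashita that the duals of the free orthogonal quantum groups have the central
almost completely positive approximation property. It rests on a Poisson formula
for $\SU_q(2)$, which is checked by multiplying two quadratic polynomials. The
formula shows at once that $d\mapsto r^d$ is a completely positive multiplier for
$0<r<1$, and that the $d$-th isotypic projection has completely bounded norm at
most $2d$ for $d\geq1$.
\end{abstract}

\noindent AMS 2020 \emph{Mathematics subject classification}: 46L67, 46L07.

\section*{Introduction}

Let $F$ be an invertible matrix of size $N\geq2$ with $F\overline F\in\R I_N$, let
$\Op_F$ be the free orthogonal quantum group of Van Daele and Wang~\cite{VDW}, and
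let $\FO_F$ be its discrete dual. The main result of De Commer, Freslon and
Yamashita~\cite[Theorem~17]{DFY} states that $\FO_F$ has the \emph{central almost
completely positive approximation property} (central ACPAP). This property
contains both the Haagerup property and the completely contractive approximation
property (CCAP), which in the Kac case had been obtained by Brannan~\cite{Bra} and
Freslon~\cite{Fre} respectively.

The proof in~\cite{DFY} passes to $\SU_q(2)$ by monoidal equivalence and then has
two parts. Positivity comes from Voigt's complementary series for the Drinfel'd
double~\cite{Voi}. For the finite rank approximation, these representations are
restricted to the Toeplitz algebra, their spherical vectors are expanded in
$q$-Hermite polynomials, and an estimate for the cubes of the multipliers is
propagated by analytic continuation. Each part has a known alternative. In the
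setting of Popa and Vaes~\cite{PV}, positivity can be drawn from the annular
representations of the Temperley--Lieb category, as was done by Brothier and
V.~Jones~\cite{BJ} and by Ghosh and C.~Jones~\cite{GJ}. When $|q|\leq1/\sqrt3$, the
second part can be replaced by Freslon's quadratic bound for the completely bounded
norms of the isotypic projections $p_d$, which is the main technical result
of~\cite{Fre}; see~\cite[Remark~18]{DFY}.

In this paper we keep the passage to $\SU_q(2)$ and replace both parts by one
identity. Let $\varphi$ be the Haar state of $\SU_q(2)$, and let $u^{(d)}_{ij}$ and
$\chi_d$ be the coefficients and the character of the representation of spin $d/2$.
Then
\begin{equation}\label{eq:poisson}
(1-z^2)\,\varphi\bigl(K(z)\,u^{(d)}_{ij}\,K(z)\bigr)=\delta_{ij}\,z^d,
\qquad\text{where } K(z)=\sum_{n\geq0}\chi_nz^n .
\end{equation}
As the characters are orthonormal, two facts can be read off.
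\begin{enumerate}
\item At $z=r\in(0,1)$ the left-hand side is a vector state evaluated at
$u^{(d)}_{ij}$. Hence $\sum_d r^dp_d$ is unital and completely positive (ucp).
\item For $n\geq1$, the coefficient of $z^n$ is a signed sum of $2n$ functionals of
norm at most one. Hence $\norm{p_n}_\cb\leq 2n$.
\end{enumerate}
The central ACPAP follows, because $\sum_d d\,r^d<\infty$
(Theorem~\ref{Thm:main}). The argument covers all $q$, including $q=\pm1$. It takes
from the literature only the orthogonality relations, the fusion rules of
$\SU_q(2)$, and the facts on monoidal equivalence recalled in
Section~\ref{sec:prelim}, all of which are also prerequisites of~\cite{DFY}.

Several ideas are borrowed. Truncating the multiplier $r^d$ is Haagerup's method for
free groups~\cite{Haa}. The resulting expression for $p_n$, as a sum over $a+b=n$
minus a sum over $a+b=n-2$, has the same shape as the one behind the
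Bo\.zejko--Picardello inequality for trees~\cite{BP}. The transfer of multipliers
along a monoidal equivalence is due to Freslon~\cite{Fre}, and we include a proof.
The twisted character $|q|^{-1}\alpha+|q|\alpha^*$ which enters our computation is
already prominent in~\cite{DFY}. For $q=1$, formula~\eqref{eq:poisson} is the
classical Poisson formula for the ball of $\R^4$. To our knowledge, what is new is
that it holds unchanged for every $q$, provided that one half of the kernel is
placed on each side of the integrand.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compact quantum groups}

For a compact quantum group $\G$, we write $\Pol(\G)$ for its Hopf $*$-algebra,
$\varphi$ for the Haar state, $L^2(\G)$ for the GNS space, and $C_r(\G)$,
$L^\infty(\G)$ for the operator algebras acting on it. The state $\varphi$ is
faithful on both. Tensor products of C$^*$-algebras are minimal.

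We need the following facts from~\cite{Wor1}. The coefficients of the irreducible
unitary representations $U^\pi=[u^{(\pi)}_{ij}]$, $\pi\in\Irr(\G)$, form a basis of
$\Pol(\G)$. The Woronowicz characters $f_t\colon\Pol(\G)\to\C$, $t\in\R$, are unital
algebra homomorphisms with $f_t(x^*)=\overline{f_{-t}(x)}$. In suitable orthonormal
bases one has $f_t(u^{(\pi)}_{ij})=\delta_{ij}Q_{\pi,i}^t$ with $Q_{\pi,i}>0$, and
\begin{equation}\label{eq:orth}
\varphi\bigl(u^{(\pi)}_{ij}u^{(\pi')*}_{kl}\bigr)
=\frac{\delta_{\pi\pi'}\delta_{ik}\delta_{jl}\,Q_{\pi,j}}{\dim_q(\pi)},\qquad
\varphi\bigl(u^{(\pi')*}_{kl}u^{(\pi)}_{ij}\bigr)
=\frac{\delta_{\pi\pi'}\delta_{ik}\delta_{jl}\,Q_{\pi,i}^{-1}}{\dim_q(\pi)},
\end{equation}
where $\dim_q(\pi)=\sum_iQ_{\pi,i}=\sum_iQ_{\pi,i}^{-1}$. In particular, the
characters $\chi_\pi=\sum_iu^{(\pi)}_{ii}$ are orthonormal in $L^2(\G)$.

The map $\rho=(f_{1/2}\otimes\id\otimes f_{1/2})(\Delta\otimes\id)\Delta$ is an
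algebra automorphism of $\Pol(\G)$. It multiplies $u^{(\pi)}_{ij}$ by
$(Q_{\pi,i}Q_{\pi,j})^{1/2}$, and $u^{(\pi)*}_{ij}$ by the inverse of this number.
So~\eqref{eq:orth} gives, for $x,y\in\Pol(\G)$,
\begin{equation}\label{eq:rho}
\varphi(yx)=\varphi\bigl(x\rho^2(y)\bigr),\qquad
\varphi\bigl(u^{(\pi)}_{ij}\rho(\chi_{\pi'}^*)\bigr)
=\frac{\delta_{\pi\pi'}\delta_{ij}}{\dim_q(\pi)}.
\end{equation}

\subsection{Monoidal equivalence}\label{sec:moneq}

A monoidal equivalence from $\qH$ to $\G$ is a unitary tensor equivalence $\Phi$ of
their representation categories. We use it to identify $\Irr(\qH)$ with $\Irr(\G)$,
and denote by $H_\pi$ and $H'_\pi$ the spaces of $\pi$ for $\qH$ and $\G$
respectively. By~\cite[Theorem~3.9]{BDV}, there are a unital C$^*$-algebra $B$ (the
reduced linking algebra), a faithful state $\eta$ on $B$, and unitaries
$W^\pi\in\mathcal B(H_\pi,H'_\pi)\otimes B$ such that
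\begin{equation}\label{eq:link}
W^{\pi'}_{13}W^{\pi''}_{23}(S\otimes1)=(\Phi(S)\otimes1)W^\pi
\qquad\bigl(S\in\Mor(\pi,\pi'\otimes\pi'')\bigr).
\end{equation}
Moreover $W^\pi=1$ if $\pi$ is trivial, and $(\id\otimes\eta)(W^\pi)=0$ otherwise. We
write $\tilde B$, $\tilde\eta$ and
$\tilde W^\pi\in\mathcal B(H'_\pi,H_\pi)\otimes\tilde B$ for the same objects attached
to $\Phi^{-1}$.

\subsection{Quantum \texorpdfstring{$\SU(2)$}{SU(2)} groups}

Let $q$ be real with $0<|q|\leq1$, and put $s=|q|$. The $*$-algebra $\Pol(\SU_q(2))$
is generated by the entries of its fundamental unitary representation
$\left(\begin{smallmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{smallmatrix}\right)$,
for which $(Q_1,Q_2)=(s^{-1},s)$; see~\cite{Wor1,Wor2}. Unitarity gives
$\alpha^*\alpha+\gamma^*\gamma=1=\alpha\alpha^*+q^2\gamma^*\gamma$. Thus
\begin{equation}\label{eq:alpha}
\alpha\alpha^*-s^2\alpha^*\alpha=1-s^2,\qquad
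\rho(\alpha)=s^{-1}\alpha,\qquad\rho(\alpha^*)=s\alpha^*.
\end{equation}

Define the Chebyshev polynomials $\mu_d$ by their generating function
\[
\sum_{d\geq0}\mu_d(x)z^d=P_x(z)^{-1},\qquad P_x(z)=1-xz+z^2 .
\]
We label the irreducible representations by $d\in\N=\{0,1,2,\dots\}$, twice the spin.
The fusion rules $1\otimes d\cong(d-1)\oplus(d+1)$ of~\cite{Wor2} give
\[
\chi_d=\mu_d(\chi)=\chi_d^*,\qquad\dim_q(d)=\mu_d(s+s^{-1}),
\qquad\text{where }\chi=\alpha+\alpha^* .
\]
We will also use the classical identity
\begin{equation}\label{eq:cheb}
\sum_{d\geq0}\mu_d(s+s^{-1})\mu_d(x)z^d=\frac{1-z^2}{P_x(sz)P_x(s^{-1}z)}
\qquad\text{in }\C[x][[z]].
\end{equation}
To check it for $s<1$, insert $\mu_d(s+s^{-1})=(s^{-d-1}-s^{d+1})/(s^{-1}-s)$, sum the
two resulting series, and note that
$s^{-1}P_x(sz)-sP_x(s^{-1}z)=(s^{-1}-s)(1-z^2)$. The case $s=1$ follows by continuity
of the coefficients.

\subsection{Free orthogonal quantum groups}\label{sec:OF}

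The algebra $\Pol(\Op_F)$ is universally generated by the entries of a unitary
$N\times N$ matrix $V$ subject to $V=F\overline VF^{-1}$, and its coproduct makes $V$ a
representation. If $F\overline F\in\R I_N$, we can rescale $F$, without changing
$\Op_F$, so that $F\overline F=\pm I_N$. Then $\Tr(F^*F)\geq N\geq2$, and
by~\cite[Section~5]{BDV} there is a monoidal equivalence from $\SU_q(2)$ to $\Op_F$,
where $0<|q|\leq1$ is determined by $q+q^{-1}=\mp\Tr(F^*F)$. Accordingly we write
$\Irr(\Op_F)=\N$.

\section{Central functionals and multipliers}

Let $p_\pi$ be the projection of $\Pol(\G)$ onto the span of the coefficients of $\pi$,
along those of the other irreducible representations. A \emph{central multiplier} is a
map $\sum_\pi\omega_\pi p_\pi$ with $\omega_\pi\in\C$. It equals
$(\omega\otimes\id)\Delta$ for the functional
$\omega(u^{(\pi)}_{ij})=\delta_{ij}\omega_\pi$, and functionals of this form are called
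\emph{central}. All norms refer to the reduced C$^*$-algebras.

\begin{Def}[{\cite[Definition~3]{DFY}}]\label{Def:ACPAP}
The dual of $\G$ has the \emph{central ACPAP} if there is a net of central multipliers
$\Psi_t=\sum_\pi\psi_{t,\pi}p_\pi$ such that
\begin{enumerate}
\item each $\Psi_t$ extends to a ucp map on $C_r(\G)$,
\item each $\Psi_t$ is a cb-norm limit of finitely supported central multipliers,
\item $\psi_{t,\pi}\to1$ for every $\pi$.
\end{enumerate}
\end{Def}

We use Freslon's transfer principle in the following form.

\begin{Prop}[{cf.~\cite[Proposition~6.3]{Fre}}]\label{Prop:transfer}
Let $\qH$ and $\G$ be monoidally equivalent, and let $\omega$ be a bounded central
functional on $C_r(\qH)$. Then $T=\sum_\pi\omega_\pi p_\pi$ extends to $C_r(\G)$ with
$\norm T_\cb\leq\norm\omega$. If $\omega$ is a state, then $T$ is ucp.
\end{Prop}

\begin{proof}
Let $U^\pi$ and $V^\pi$ be the irreducible representations of $\qH$ and $\G$. With the
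notation of Section~\ref{sec:moneq}, define linear maps
$\iota\colon\Pol(\G)\to B\otimes\tilde B$ and
$\kappa\colon\Pol(\G)\to B\otimes C_r(\qH)\otimes\tilde B$ by
\[
(\id\otimes\iota)(V^\pi)=W^\pi_{12}\tilde W^\pi_{13},\qquad
(\id\otimes\kappa)(V^\pi)=W^\pi_{12}U^\pi_{13}\tilde W^\pi_{14}.
\]
The product of $\Pol(\G)$ is determined by the relations
$V^{\pi'}_{13}V^{\pi''}_{23}(\Phi(S)\otimes1)=(\Phi(S)\otimes1)V^\pi$.
By~\eqref{eq:link} and its analogues for $U$ and $\tilde W$, the images of the $V^\pi$
satisfy the same relations. So $\iota$ and $\kappa$ are unital homomorphisms. They
preserve the involution, since they send the unitaries $V^\pi$ to unitaries.

The faithful states $\eta\otimes\tilde\eta$ and $\eta\otimes\varphi\otimes\tilde\eta$
both pull back to the Haar state of $\G$. A faithful state $\theta$ on a C$^*$-algebra
determines the norm by $\norm x=\lim_n\theta((x^*x)^n)^{1/2n}$. Hence $\iota$ and
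$\kappa$ extend to injective $*$-homomorphisms on $C_r(\G)$, which are complete
isometries. Since $(\id\otimes\omega)(U^\pi)=\omega_\pi1$, we have
\[
\iota\circ T=(\id\otimes\omega\otimes\id)\circ\kappa\qquad\text{on }\Pol(\G),
\]
and so $\norm T_\cb\leq\norm\omega$. If $\omega$ is a state, $T$ is a unital complete
contraction, hence ucp.
\end{proof}

\section{Central approximation from the Poisson formula}

We work in the ring $\Pol(\SU_q(2))[[z]]$ of formal power series in a central variable
$z$, and apply $\varphi$ and $\rho$ coefficientwise. Put
$K(z)=\sum_n\chi_nz^n=P_\chi(z)^{-1}$.

\begin{Prop}\label{Prop:poisson}
For all $0<|q|\leq1$ and all $d,i,j$, we have
\[
(1-z^2)\,\varphi\bigl(K(z)\,u^{(d)}_{ij}\,K(z)\bigr)=\delta_{ij}\,z^d .
\]
\end{Prop}

The commutation relation for $\alpha$ is used only in the following lemma.

\begin{Lem}\label{Lem:factor}
Let $X=\rho(\chi)$ and $Y=\rho^2(\chi)$. Then
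$P_Y(z)P_\chi(z)=P_X(sz)P_X(s^{-1}z)$.
\end{Lem}

\begin{proof}
The two sides expand to
\begin{align*}
P_Y(z)P_\chi(z)&=1-(Y+\chi)(z+z^3)+(Y\chi+2)z^2+z^4,\\
P_X(sz)P_X(s^{-1}z)&=1-(s+s^{-1})X(z+z^3)+(X^2+s^2+s^{-2})z^2+z^4 .
\end{align*}
By~\eqref{eq:alpha}, $X=s^{-1}\alpha+s\alpha^*$ and $Y=s^{-2}\alpha+s^2\alpha^*$. Hence
$Y+\chi=(s+s^{-1})X$, and
\[
Y\chi-X^2=(s^{-2}-1)(\alpha\alpha^*-s^2\alpha^*\alpha)
=(s^{-2}-1)(1-s^2)=s^2+s^{-2}-2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:poisson}]
As $\rho$ is multiplicative, $\rho^2(K(z))=P_Y(z)^{-1}$ and $\rho(\chi_n)=\mu_n(X)$.
Lemma~\ref{Lem:factor} and~\eqref{eq:cheb} therefore give
\[
(1-z^2)\,K(z)\rho^2(K(z))=(1-z^2)\bigl(P_Y(z)P_\chi(z)\bigr)^{-1}
=\sum_{n\geq0}\dim_q(n)\,\rho(\chi_n)\,z^n .
\]
Using the two formulas of~\eqref{eq:rho} in turn, and $\chi_n=\chi_n^*$, we conclude that
\begin{align*}
(1-z^2)\,\varphi\bigl(K(z)u^{(d)}_{ij}K(z)\bigr)
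&=(1-z^2)\,\varphi\bigl(u^{(d)}_{ij}K(z)\rho^2(K(z))\bigr)\\
&=\sum_{n\geq0}\dim_q(n)\,\varphi\bigl(u^{(d)}_{ij}\rho(\chi_n)\bigr)z^n
=\delta_{ij}z^d .\qedhere
\end{align*}
\end{proof}

\begin{Theorem}\label{Thm:main}
Let $F\in\mathrm{GL}_N(\C)$, $N\geq2$, satisfy $F\overline F\in\R I_N$. Then, on
$C_r(\Op_F)$,
\begin{enumerate}
\item $\norm{p_n}_\cb\leq2n$ for every $n\geq1$,
\item $\Psi_r=\sum_dr^dp_d$ is ucp for every $0<r<1$.
\end{enumerate}
Consequently, $\FO_F$ has the central ACPAP.
\end{Theorem}

\begin{proof}
Choose $q$ as in Section~\ref{sec:OF}. For $n\in\N$, define a functional on
$C_r(\SU_q(2))$ by
\[
\omega_n(x)=\sum_{a+b=n}\varphi(\chi_ax\chi_b)-\sum_{a+b=n-2}\varphi(\chi_ax\chi_b),
\]
where $a,b$ run over $\N$. For $x\in\Pol(\SU_q(2))$, this is the coefficient of $z^n$ in
$(1-z^2)\varphi(K(z)xK(z))$. So $\omega_n(u^{(d)}_{ij})=\delta_{ij}\delta_{nd}$ by
Proposition~\ref{Prop:poisson}. The characters are self-adjoint and are unit vectors of
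$L^2(\SU_q(2))$, whence
\[
|\varphi(\chi_ax\chi_b)|=|\langle x\chi_b,\chi_a\rangle|\leq\norm x .
\]
Thus $\norm{\omega_n}\leq(n+1)+(n-1)=2n$ for $n\geq1$, and
Proposition~\ref{Prop:transfer} gives the first assertion.

For $0<r<1$, the vector $\xi_r=\sqrt{1-r^2}\sum_ar^a\chi_a\in L^2(\SU_q(2))$ has norm
one. Expanding the absolutely convergent double series, we find that its vector state is
\[
\psi_r(x)=\langle x\xi_r,\xi_r\rangle
=(1-r^2)\sum_{a,b}r^{a+b}\varphi(\chi_ax\chi_b)=\sum_nr^n\omega_n(x).
\]
Hence $\psi_r(u^{(d)}_{ij})=\delta_{ij}r^d$, and Proposition~\ref{Prop:transfer} gives
the second assertion.

Finally, for each $0<r<1$,
\[
\Bigl\lVert\Psi_r-\sum_{d\leq n}r^dp_d\Bigr\rVert_\cb\leq\sum_{d>n}2d\,r^d
\longrightarrow0\qquad(n\to\infty),
\]
and $r^d\to1$ as $r\to1$ for each $d$. The net $(\Psi_r)_{0<r<1}$ thus satisfies the
three conditions of Definition~\ref{Def:ACPAP}.
\end{proof}

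\begin{Rem}
For $q=1$, view $\SU(2)$ as the sphere of unit quaternions. Then $(1-r^2)K(r)^2$ is the
function $g\mapsto(1-r^2)/|g-r|^4$, the Poisson kernel of the unit ball of $\R^4$ at the
point $r$. This explains our terminology.
\end{Rem}

\begin{Rem}
It is stated in passing in~\cite[Remark~5.13]{BR} that $d\mapsto r^d$ is not positive
definite on $\FO_F$. As this conflicts with Theorem~\ref{Thm:main}, we record an
independent check. Let $s<1$, put $a=rs$ and $b=r/s$, and let $m$ be the semicircle law on
$[-2,2]$. Consider the positive measure
\[
d\nu(x)=\frac{1-r^2}{P_x(a)P_x(b)}\,dm(x)
+\frac{\max(b-b^{-1},0)}{b-a}\,d\delta_{b+b^{-1}}(x).
\]
The density equals $(bP_x(b)^{-1}-aP_x(a)^{-1})/(b-a)$. The integral
$\int\mu_d(x)P_x(c)^{-1}dm(x)$ is $c^d$ for $0<c\leq1$ and $c^{-d-2}$ for $c>1$. Therefore
\[
\int\mu_d\,d\nu=\frac{b^{d+1}-a^{d+1}}{b-a}=r^d\mu_d(s+s^{-1}).
\]
So $d\mapsto r^d$ is an average of the multipliers $d\mapsto\mu_d(x)/\mu_d(s+s^{-1})$ with
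$|x|\leq s+s^{-1}$, which are known to be ucp~\cite[Section~6]{DFY}.
\end{Rem}

\section{Approximation properties of the operator algebras}

For completeness we derive the usual consequences, as in~\cite[Section~2]{DFY}.

\begin{Cor}
For $F$ as in Theorem~\ref{Thm:main}, the C$^*$-algebra $C_r(\Op_F)$ has the CCAP, and
$L^\infty(\Op_F)$ has the W$^*$CCAP and the Haagerup property with respect to $\varphi$.
\end{Cor}

\begin{proof}
For $0<r<1$, choose $n(r)$ with $\sum_{d>n(r)}2d\,r^d\leq1-r$. Then
\[
T_r=(2-r)^{-1}\sum_{d\leq n(r)}r^dp_d
\]
is a complete contraction of finite rank. As $r\to1$, it tends to the identity pointwise
in norm on $\Pol(\Op_F)$, hence on $C_r(\Op_F)$. This is the CCAP.

By~\eqref{eq:orth}, each $p_d$ is a finite sum of maps $x\mapsto\varphi(xy)y'$ with
$y,y'\in\Pol(\Op_F)$. So finitely supported central multipliers extend normally to
$L^\infty(\Op_F)$, with the same cb-norm by Kaplansky's density theorem. Taking cb-norm
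limits, each $\Psi_r$ extends to a normal $\varphi$-preserving ucp map. The operator
$\sum_dr^dp_d$ which it induces on $L^2(\Op_F)$ is compact. Since the functionals
$\varphi(\,\cdot\,y)$ with $y\in\Pol(\Op_F)$ are norm dense in the predual, the
contractions $T_r$ and $\Psi_r$ tend to the identity pointwise $\sigma$-weakly. This gives
the W$^*$CCAP and the Haagerup property.
\end{proof}

\begin{Rem}
In~\cite[Theorem~25]{DFY}, the central ACPAP is passed on to $\FO_F$ and $\FU_F$ for
arbitrary invertible $F$, and to the duals of quantum automorphism groups, by means of
quantum subgroups, monoidal equivalence and the free product estimates of Ricard and
Xu~\cite{RX}. That deduction uses the orthogonal case only through its statement, so it
applies without change after Theorem~\ref{Thm:main}. We do not repeat it here.
\end{Rem}

\end{document}
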